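\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}

\begin{document}

\title[Quadratic Gr\"obner Bases and Oda's Question]
{Quadratic Gr\"obner Bases and Oda's Question for Toric Varieties
of Bounded Picard Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective toric variety of Picard number $\rho$ and of
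any dimension. We give an explicit constant $c(\rho)$ such that two
long-standing questions have positive answers for every line bundle $L$ of
degree at least $c(\rho)$ on the invariant curves of $X$.

The first is Oda's: the multiplication map
$H^0(L)\otimes H^0(F)\to H^0(L\otimes F)$ is surjective for every nef line
bundle $F$. The second is Sturmfels's: the toric ideal of the embedding
defined by $L$ has a Gr\"obner basis of quadratic binomials. The same is
true for the multi-section ring of any finite family of such line bundles.
In particular, both conclusions hold for the $c(\rho)$-th and all higher
powers of any ample line bundle.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

In this paper we study products of sections of line bundles on a smooth
projective toric variety, and the relations among these products. Oda
\cite{Od} asked whether the sections of an ample and a nef line bundle always
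generate the sections of their tensor product. B{\o}gvad conjectured that an
ample line bundle embeds the variety with ideal generated by quadrics, and
Sturmfels raised the stronger question of a quadratic Gr\"obner basis
\cite[Conjecture 13.19]{S1}, \cite[Conjecture 2.9]{S2}.

We answer these questions positively above a threshold of ampleness which
depends on the Picard number alone. The proofs use no classification of fans.
They divide a monomial in the Cox ring by removing a bounded number of
variables at a time, while the class that is still to be removed stays nef.

\subsection{Main Results}\label{sec:main}

We work over an arbitrary field $\Bbbk$. For $\rho\geq 1$, put
\begin{equation}\label{eqn:c}
c(\rho)=(2\rho)^{(2\rho+2)^{\rho+2}}.
\end{equation}

Our first main theorem concerns Oda's question.

\begin{theo}[multiplication by nef line bundles]\label{main-I}
Let $X$ be a smooth projective toric variety of Picard number $\rho$, and let
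$L$ be a line bundle with $L\cdot C\geq c(\rho)$ for every invariant curve
$C$. Then for every nef line bundle $F$ the multiplication map
\begin{equation}\label{eqn:mult}
H^0(X,L)\otimes H^0(X,F)\longrightarrow H^0(X,L\otimes F)
\end{equation}
is surjective.
\end{theo}

In \eqref{eqn:mult}, the bundle $F$ may be arbitrarily large compared with
$L$, it need not be big, and its own section ring need not be generated in
degree one.

\bigskip

The second main theorem concerns relations. For line bundles
$L_1,\ldots,L_m$ on $X$, let
$$
R(L_1,\ldots,L_m)=\bigoplus_{d\in\bN^m}
H^0(X,L_1^{\otimes d_1}\otimes\cdots\otimes L_m^{\otimes d_m}).
$$
Let $S$ be the polynomial ring with one variable for each pair $(a,y)$, where
$1\leq a\leq m$ and $y$ is a monomial section of $L_a$ (see Section
\ref{sec:toric}).

\begin{theo}[quadratic Gr\"obner bases]\label{main-II}
Let $X$ be a smooth projective toric variety of Picard number $\rho$, and let
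$L_1,\ldots,L_m$ be line bundles with $L_a\cdot C\geq c(\rho)$ for every $a$
and every invariant curve $C$. Then the natural map
\begin{equation}\label{eqn:phi}
\phi: S\longrightarrow R(L_1,\ldots,L_m)
\end{equation}
is surjective, and its kernel has a reverse lexicographic Gr\"obner basis
consisting of quadratic binomials.
\end{theo}

For $m=1$, the target of \eqref{eqn:phi} is the section ring of $L_1$. In
general it is the section ring of $\cO(1)$ on the projective bundle
$\bP(L_1\oplus\cdots\oplus L_m)$. The constant does not depend on $m$. An
algebra defined by a quadratic Gr\"obner basis is Koszul, so the case $m=1$
gives:

\begin{coro}[a uniform power]\label{cor:power}
Let $A$ be an ample line bundle on a smooth projective toric variety of Picard
number $\rho$, and let $k\geq c(\rho)$. Then the embedding defined by
$A^{\otimes k}$ is projectively normal, its toric ideal has a quadratic
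Gr\"obner basis, and its homogeneous coordinate ring is Koszul.
\end{coro}

The degrees of an ample line bundle on the invariant curves are the lattice
lengths of the edges of its polytope. Since $c(\rho)$ increases with $\rho$,
the two theorems have the following combinatorial form.

\begin{coro}[smooth polytopes with few facets]\label{cor:polytope}
Let $\Delta\subset\bR^n$ be a smooth $n$-dimensional lattice polytope with at
most $n+\rho$ facets, all of whose edges have lattice length at least
$c(\rho)$. Then
$$
(\Delta\cap\bZ^n)+(\Delta'\cap\bZ^n)=(\Delta+\Delta')\cap\bZ^n
$$
for every lattice polytope $\Delta'$ whose normal fan is refined by that of
$\Delta$, and the toric ideal of $\Delta$ has a quadratic Gr\"obner basis.
\end{coro}

The original questions ask for these conclusions with $1$ in place of
$c(\rho)$, and we do not settle them in that form. The constant
\eqref{eqn:c} is doubly exponential, and we have not tried to optimize it.
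Our initial ideal is not squarefree (Remark \ref{rem:squares}), so we do not
obtain a unimodular triangulation of $\Delta$.

\subsection{Simple Examples}

Two small cases show how the argument works. First let
$X=\bP(\cO(a_0)\oplus\cdots\oplus\cO(a_l))$ over $\bP^1$, with
$0=a_0\leq\cdots\leq a_l$. Its Cox ring has variables $z_i$ of degree
$(1,-a_i)$ and two variables $s,t$ of degree $(0,1)$. A class $(d,e)$ is nef
when $d,e\geq 0$. Suppose that $L$ is ample, and that we are looking for a
divisor of degree $(d,e)$ of a monomial of degree $L+(d,e)$. If $d>0$, we remove
any $z_i$ which occurs, and are left to find a divisor of the nef degree
$(d-1,e+a_i)$. If $d=0$ and $e>0$, we remove $s$ or $t$. Although $\rho=2$,
the variables can have arbitrarily many different degrees. This does no harm,
because a large value of $a_i$ only makes the remaining class more positive.

Next let $X$ be the del Pezzo surface of degree six, with invariant divisors
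$D_1,\ldots,D_6$ in cyclic order, and let $F=D_1+D_2\sim D_4+D_5$. No class
$F-D_i$ is nef, so two variables must be removed together. For a monomial of
ample degree, the variables which do not occur span a cone of the fan. No cone
meets both $\{1,2\}$ and $\{4,5\}$, so the monomial is divisible by $z_1z_2$
or by $z_4z_5$.

In general, the number of variables which must be removed together is bounded
in terms of $\rho$. Some of them may be needed to a higher power than the
monomial provides. We then substitute other variables, whose degrees are the
same except in very negative entries.

\subsection{Relation to the work of others}\label{sec:others}

We list the closest results here, and compare hypotheses in Appendix
\ref{sec:appothers}.

Oda's question was answered for surfaces by Fakhruddin \cite{Fa}; see also
Haase--Nill--Paffenholz--Santos \cite{HNPS}. The case of Picard number at most
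three is treated by Ikeda \cite{Ik} and Robins \cite{Ro}. Curtis--Le--Lowen
\cite{CLL} prove surjectivity for any two nef line bundles on a generalized
Bott tower. Smooth three-dimensional polytopes are now known to be normal:
see Curtis--Liu \cite{CL}, who shorten an AI-produced proof made available by
Micha{\l}ek. Haase--Huang \cite{HHu} describe the present state of the
questions on quadrics and quadratic triangulations.

There are also general bounds which grow with the dimension $n$. For an ample
line bundle $A$, the power $A^{\otimes k}$ is normally generated for
$k\geq n-1$ \cite{EW} and has a Koszul section ring for $k\geq n$ \cite{BGT}.
Gubeladze \cite{Gu} and Haase--Hofmann \cite{HHo} prove normality for polytopes
whose edges are long in terms of $n$. Eisenbud--Reeves--Totaro \cite{ERT} find
quadratic Gr\"obner bases for high Veronese subrings of any fixed graded
algebra.

Our proofs borrow three things. The description of the nef cone by primitive
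collections is Batyrev's \cite{Ba}. The fact that the number of primitive
collections is bounded in terms of $\rho$ was conjectured there and proved by
Choi--Park \cite{CP}; we include the short argument by reduction modulo two.
The use of Dirichlet's theorem to shrink an integer vector while preserving
linear inequalities goes back to Frank--Tardos \cite{FT}.

\subsection{Outline}
Section \ref{sec:notation} fixes conventions for monomials, toric varieties
and Gr\"obner bases. Theorem \ref{main-I} is proved in Section \ref{sec:mult},
and Theorem \ref{main-II} in Section \ref{sec:groebner}. Appendix
\ref{sec:appsmall} proves Proposition \ref{prop:small}, a statement on linear
inequalities which is independent of the rest of the paper. Appendix
\ref{sec:appothers} returns to earlier work.

\section{Notation and Conventions}\label{sec:notation}

\subsection{Monomials}

Let $\bN=\bZ_{\geq 0}$. We identify a monomial in $r$ variables with its
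exponent vector $x\in\bN^r$, and so write products additively. We write
$u\leq x$, and call $u$ a \emph{divisor} of $x$, if $u_i\leq x_i$ for all $i$.
For $I\subset\{1,\ldots,r\}$ put $x(I)=\sum_{i\in I}x_i$, and put
$|x|=\sum_i x_i$. We write $x>_\lex y$ if $x\neq y$ and $x_i>y_i$ at the first
index where they differ.

\subsection{Toric geometry}\label{sec:toric}

Throughout, $X$ is a smooth projective toric variety of dimension $n\geq 1$,
with fan $\Si$. Our general reference is \cite{CLS}.

\subsubsection{Notation}
\begin{itemize}
\item $v_1,\ldots,v_r$ are the primitive generators of the rays of $\Si$, and
$D_1,\ldots,D_r\in\Pic(X)$ are the classes of the corresponding divisors. The
Picard number is $\rho=r-n$. We write $\Pic(X)$ additively.
\item The \emph{class} of a monomial $x\in\bN^r$ is $[x]=\sum_i x_iD_i$. Since
$X$ is projective, $[x]=0$ only for $x=0$.
\item The monomials of class $\alpha$ form a basis of $H^0(X,\alpha)$, and
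multiplication of these sections is multiplication of monomials \cite{Co}.
\item A \emph{face} is a subset of $\{1,\ldots,r\}$ whose rays span a cone of
$\Si$. If $\si$ is a maximal face, then $\{D_j\mid j\notin\si\}$ is a
$\bZ$-basis of $\Pic(X)$, because $X$ is smooth.
\item We fix the constants
$$
K=(2\rho)^{(2\rho+2)^{\rho+1}},\qquad c=c(\rho)=K^{2\rho+2}.
$$
\end{itemize}

\subsubsection{Primitive collections}
A \emph{primitive collection} is a minimal subset $P\subset\{1,\ldots,r\}$
which is not a face. There are a unique face $\tau_P$ and unique positive
integers $a_j$ such that
$$
\sum_{i\in P}v_i=\sum_{j\in\tau_P}a_jv_j .
$$
Since this is a linear relation among the $v_i$, the formula
\begin{equation}\label{eqn:deg}
\deg_P[x]=x(P)-\sum_{j\in\tau_P}a_jx_j
\end{equation}
defines a homomorphism $\deg_P:\Pic(X)\to\bZ$. It satisfies
\begin{equation}\label{eqn:one}
\deg_PD_i\leq 1,\qquad \deg_P[x]\leq x(P)\leq |x| \quad (x\in\bN^r).
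\end{equation}
There is no lower bound for $\deg_PD_i$ in terms of $\rho$.

We use the following standard facts.

\begin{theorem}[{\cite{Ba}, \cite[Sections 6.1, 6.3 and 6.4]{CLS}}]
\label{thm:nef}
For $\alpha\in\Pic(X)$ the following are equivalent:
\begin{enumerate}
\item $\alpha$ is nef;
\item $\deg_P\alpha\geq 0$ for every primitive collection $P$;
\item for every maximal face $\si$ there is a monomial $y$ of class $\alpha$
with $y_i=0$ for all $i\in\si$.
\end{enumerate}
\end{theorem}

\subsubsection{Large classes}
We call $\alpha\in\Pic(X)$ \emph{large} if $\deg_P\alpha\geq c$ for every
primitive collection $P$. The sum of a large class and a nef class is large.

\begin{lemma}\label{lem:large}
If $L\cdot C\geq c$ for every invariant curve $C$, then $L$ is large.
\end{lemma}

\begin{proof}
The class $L$ is ample. The monomials $y$ of class $L$ correspond to the
lattice points of a smooth polytope with edges of lattice length at least $c$,
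and $y_i$ is the lattice distance from the $i$-th facet.

Given $P$, choose a maximal face $\si\supset\tau_P$, and let $y$ be the
corresponding vertex. Then $\deg_PL=y(P)$ by \eqref{eqn:deg}. Choose
$i\in P\setminus\si$. The vertex $y$ is not on the $i$-th facet, so it is joined
to that facet by a path of edges along which the $i$-th coordinate strictly
decreases. The last edge meets the facet in a vertex. By smoothness at that
vertex, the $i$-th coordinate drops along this edge by its lattice length.
Hence $y(P)\geq y_i\geq c$.
\end{proof}

\subsection{Gr\"obner bases}\label{sec:revlex}

Suppose that the variables of a polynomial ring are totally ordered. Write
each monomial as $t_1t_2\cdots t_q$ with $t_1\leq t_2\leq\cdots\leq t_q$. In
the graded \emph{reverse lexicographic} order, monomials are compared first by
degree. Of two monomials of equal degree, the smaller is the one with the
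smaller factor at the first position where they differ. This is a term order
\cite{S1}. We write $\init(I)$ for the initial ideal of an ideal $I$.

\section{Multiplication of Sections}\label{sec:mult}

In this section we prove Theorem \ref{main-I}. We first divide the variables
into a bounded number of blocks, within which they are interchangeable.

\subsection{Blocks}

\begin{lemma}[cf.\ \cite{CP}]\label{lem:few}
There are at most $2^{2^\rho}$ primitive collections.
\end{lemma}

\begin{proof}
Suppose that $i\neq j$ and $D_i\equiv D_j$ modulo $2\Pic(X)$. Then $D_i$ and
$D_j$ are not two members of a basis, so every maximal face contains $i$ or
$j$.

Suppose that a primitive collection $P$ contains $i$ but not $j$. Choose a
maximal face $\si\supset P\setminus\{i\}$. Then $i\notin\si$, so $j\in\si$. Let
$\si'$ be the other maximal face containing $\si\setminus\{j\}$. Then
$j\notin\si'$, so $i\in\si'$. This gives $P\subset\si'$, which is impossible.

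Thus whether $i$ belongs to $P$ depends only on the image of $D_i$ in
$\Pic(X)/2\Pic(X)$, a set with $2^\rho$ elements.
\end{proof}

\begin{definition}\label{def:block}
Write $i\sim j$ if
$$
\max(\deg_PD_i,-K)=\max(\deg_PD_j,-K)
$$
for every primitive collection $P$. The equivalence classes of $\sim$ are the
\emph{blocks}.
\end{definition}

\begin{lemma}\label{lem:blocks}
There are at most $K^{2\rho}$ blocks. In particular, a monomial $x$ with
$x(B)\leq K$ for every block $B$ satisfies $|x|<c$.
\end{lemma}

\begin{proof}
In $\Pic(X)\otimes\bR\cong\bR^\rho$, consider the hyperplanes
$\deg_P=l+\frac12$, where $P$ is a primitive collection and $l=-K,\ldots,0$.
No $D_i$ lies on any of them. By \eqref{eqn:one}, if $D_i$ and $D_j$ lie in the
same region of the complement, then $i\sim j$. Since $2^{2^\rho}\leq K/2$,
Lemma \ref{lem:few} shows that the number $e$ of hyperplanes is less than
$K^2$. The number of regions is at most
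$\sum_{j\leq\rho}\binom{e}{j}\leq(e+1)^\rho\leq K^{2\rho}$.
\end{proof}

\begin{lemma}[substitution]\label{lem:subst}
Let $\alpha$ be nef. Let $u,u'$ be monomials with $|u|\leq K$ and $u(B)=u'(B)$
for every block $B$. If $\alpha-[u]$ is nef, then so is $\alpha-[u']$.
\end{lemma}

\begin{proof}
Fix $P$. We must show that $\deg_P[u']\leq\deg_P\alpha$. If some $i$ with
$u'_i>0$ has $\deg_PD_i\leq-K$, then \eqref{eqn:one} gives
$$
\deg_P[u']\leq(K-1)-K<0\leq\deg_P\alpha .
$$
Otherwise $\deg_PD_i$ is constant on each block $B$ with $u'(B)>0$, and so
$\deg_P[u']=\deg_P[u]\leq\deg_P\alpha$.
\end{proof}

\subsection{Steps}

\begin{definition}
Let $\alpha$ be a nef class and $x$ a monomial. A \emph{step} for $(\alpha,x)$
is a nonzero monomial $u\leq x$ such that $\alpha-[u]$ is nef.
\end{definition}

To find steps of bounded size we need the next proposition. Its bound is
independent of the negative coefficients, of the right-hand sides, and of the
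number of inequalities.

\begin{proposition}[small solutions]\label{prop:small}
Consider a system of inequalities $a\cdot u\leq b$ in an unknown
$u\in\bN^\rho$. Suppose that in each of them $b\geq 0$, and $a\in\bZ^\rho$ has
all entries at most $1$. If the system has a nonzero solution, then it has a
nonzero solution with $|u|\leq K$.
\end{proposition}

\begin{proof}
See Appendix \ref{sec:appsmall}.
\end{proof}

\begin{proposition}[small steps exist]\label{prop:step}
Let $\alpha\neq 0$ be nef, and let $x$ be a monomial whose class is large. Then
there is a step $u$ for $(\alpha,x)$ with $|u|\leq K$.
\end{proposition}

\begin{proof}
Let $I$ be the union of the blocks $B$ with $x(B)<K$. Then $x(I)<c$ by Lemma
\ref{lem:blocks}. Every primitive collection has $x(P)\geq\deg_P[x]\geq c$ by
\eqref{eqn:one}. So $I$ contains no primitive collection, and is therefore a
face. Choose a maximal face $\si\supset I$.

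A monomial $u$ supported outside $\si$ has $\rho$ free exponents. By Theorem
\ref{thm:nef}, the class $\alpha-[u]$ is nef exactly when
\begin{equation}\label{eqn:system}
\sum_{j\notin\si}(\deg_PD_j)\,u_j\leq\deg_P\alpha\qquad\text{for all }P.
\end{equation}
The coefficients in \eqref{eqn:system} are integers not exceeding $1$, and the
right-hand sides are nonnegative. By Theorem \ref{thm:nef}(3), some monomial of
class $\alpha$ is supported outside $\si$. It solves \eqref{eqn:system}, and it
is nonzero because $\alpha\neq 0$. Proposition \ref{prop:small} now gives a
nonzero solution $u$ with $|u|\leq K$.

If $u(B)>0$, then $B\not\subset I$, and hence $x(B)\geq K\geq u(B)$. So there is
a divisor $u'\leq x$ with $u'(B)=u(B)$ for every block $B$. By Lemma
\ref{lem:subst}, $u'$ is the required step.
\end{proof}

\subsection{Proof of Theorem \ref{main-I}}

The class $L$ is large by Lemma \ref{lem:large}. It suffices to show that, for
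$F$ nef, every monomial $x$ of class $L+F$ has a divisor of class $F$. We use
induction on $|x|$, with $L$ fixed.

If $F=0$, the zero monomial will do. Otherwise, since $L+F$ is large,
Proposition \ref{prop:step} gives a step $u$ for $(F,x)$. The monomial $x-u$ has
class $L+(F-[u])$, and $F-[u]$ is nef. By induction $x-u$ has a divisor $y$ of
class $F-[u]$. Then $u+y$ is a divisor of $x$ of class $F$. \qed

\begin{corollary}[direct images]
Let $X$ and $L$ be as in Theorem \ref{main-I}, and let $f:X\to Y$ be a morphism
to a projective variety with $f_*\cO_X=\cO_Y$. Then $f_*L$ is generated by
global sections.
\end{corollary}

\begin{proof}
Choose an ample line bundle $A$ on $Y$ such that $f_*L\otimes A$ is globally
generated. Theorem \ref{main-I} with $F=f^*A$ says that
$H^0(f_*L)\otimes H^0(A)\to H^0(f_*L\otimes A)$ is onto. Hence the map of
sheaves $H^0(f_*L)\otimes A\to f_*L\otimes A$ is onto.
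\end{proof}

\section{Quadratic Gr\"obner Bases}\label{sec:groebner}

We now turn to Theorem \ref{main-II}. We order the monomials of a large class
so that the earliest divisor of a given monomial is found by taking steps
greedily. A single step may use variables from as many as $K$ factors of a
product, so this alone would give relations of bounded degree. To reach degree
two, we make every greedy divisor begin by taking the first $K$ available
variables of each block. The second factor of a standard monomial then holds
everything that a step for the first factor could use.

\subsection{Heads}

For a monomial $x$ and an index $i$, put $x^{<i}=\sum_{j<i,\ j\sim i}x_j$.

\begin{definition}
The \emph{head} of $x$ is the divisor $h(x)\leq x$ given by
\begin{equation}\label{eqn:head}
h(x)_i=\min\bigl(x_i,\ \max(0,K-x^{<i})\bigr).
\end{equation}
\end{definition}

In words, list the variables of $x$ in each block in increasing order, with
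multiplicity, and keep the first $K$ of them, or all if there are fewer.
Equivalently, $h(x)$ is the lexicographically largest divisor $u\leq x$ with
$u(B)\leq K$ for every block $B$. By Lemma \ref{lem:blocks} and
\eqref{eqn:one},
\begin{equation}\label{eqn:headnef}
L-[h(x)]\ \text{ is nef whenever $L$ is large.}
\end{equation}

\begin{lemma}\label{lem:head}
Heads have the following properties.
\begin{enumerate}
\item If $y\leq x$, then $h(y)\leq_\lex h(x)$. If $h(x)\leq y\leq x$, then
$h(y)=h(x)$.
\item $h(y+z)\leq y+h(z)$.
\item If $h(y+z)\leq y$ and $h(y+z')\leq y$, then $h(y+z+z')\leq y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the description of $h(x)$ as a lexicographic maximum.
For (2), formula \eqref{eqn:head} gives
$$
h(y+z)_i\leq\min\bigl(y_i+z_i,\ \max(0,K-z^{<i})\bigr)\leq y_i+h(z)_i .
$$

For (3), it is enough to show that $h(y+z)\leq y$ is equivalent to
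\begin{equation}\label{eqn:full}
y^{<i}+y_i\geq K\quad\text{for every $i$ with $z_i>0$},
\end{equation}
since \eqref{eqn:full} for $z$ and for $z'$ implies it for $z+z'$.

Assume \eqref{eqn:full}. If $z_i=0$ then $h(y+z)_i\leq y_i$ trivially, and if
$z_i>0$ then $h(y+z)_i\leq\max(0,K-y^{<i})\leq y_i$. Conversely, suppose that
\eqref{eqn:full} fails at some index of a block $B$. Then it fails at the least
$i\in B$ with $z_i>0$. There $z^{<i}=0$, so
$h(y+z)_i=\min(y_i+z_i,K-y^{<i})>y_i$.
\end{proof}

Order the nonzero monomials by declaring $u\prec u'$ if $|u|<|u'|$, or if
$|u|=|u'|$ and $u>_\lex u'$. When $(\alpha,x)$ has a step, we call the
$\prec$-least one its \emph{best step}.

\begin{lemma}[best steps lie in the head]\label{lem:best}
Let $\alpha\neq 0$ be nef, and let $x$ be a monomial whose class is large. Then
the best step for $(\alpha,x)$ exists and divides $h(x)$.
\end{lemma}

\begin{proof}
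By Proposition \ref{prop:step}, the best step $u$ exists and $|u|\leq K$. Let
$u'\leq x$ consist of the first $u(B)$ variables of $x$ in each block $B$. Then
$u'\leq h(x)$, $|u'|=|u|$ and $u'\geq_\lex u$. By Lemma \ref{lem:subst}, $u'$
is a step. Hence $u'=u$.
\end{proof}

\subsection{Ordering the monomials of a large class}\label{sec:order}

Fix a large class $L$. To a monomial $y$ of class $L$ we attach a sequence of
monomials $(u_0,u_1,\ldots,u_l)$ with sum $y$, called its \emph{word}. Write
$p_j=u_0+\cdots+u_j$. Set $u_0=h(y)$, so that $L-[p_0]$ is nef by
\eqref{eqn:headnef}. As long as $p_{j-1}\neq y$, let $u_j$ be the best step for
$$
(L-[p_{j-1}],\ y-p_{j-1}).
$$
It exists because $y-p_{j-1}$ is itself a step.

Let $y\neq y'$ be monomials of class $L$, with words $(u_j)$ and $(u'_j)$.
Neither divides the other, so neither word is an initial segment of the other.
Let $j$ be the first index with $u_j\neq u'_j$. We say that $y$ \emph{precedes}
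$y'$ if
$$
j=0\ \text{ and }\ u_0>_\lex u'_0,\qquad\text{or}\qquad
j\geq 1\ \text{ and }\ u_j\prec u'_j .
$$
This is a total order on the monomials of class $L$.

\subsection{The greedy divisor}

Let $x$ be a monomial such that $[x]-L$ is large. Set $u_0=h(x)$, and again
write $p_j=u_0+\cdots+u_j$. As long as $[p_{j-1}]\neq L$, let $u_j$ be the best
step for
$$
(L-[p_{j-1}],\ x-p_{j-1}).
$$
At each stage $L-[p_{j-1}]$ is nef, so
$[x-p_{j-1}]=([x]-L)+(L-[p_{j-1}])$ is large. By Lemma \ref{lem:best}, $u_j$
exists and
\begin{equation}\label{eqn:inhead}
u_j\leq h(x-p_{j-1}).
\end{equation}
The $p_j$ are strictly increasing divisors of $x$, so the process stops. Its
last term is a divisor of $x$ of class $L$, which we call the \emph{greedy
divisor} and denote by $g_L(x)$. Note that $h(x)\leq g_L(x)$.

\begin{lemma}\label{lem:first}
The monomial $g_L(x)$ precedes every other divisor of $x$ of class $L$.
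\end{lemma}

\begin{proof}
Let $g=g_L(x)$. By Lemma \ref{lem:head}(1), $h(g)=h(x)=u_0$. For $j\geq 1$, the
step $u_j$ divides $g-p_{j-1}$. It is best among the steps dividing
$x-p_{j-1}$, and hence also among those dividing $g-p_{j-1}$. So
$(u_0,u_1,\ldots)$ is the word of $g$.

Let $y\leq x$ be another monomial of class $L$, with word $(u'_j)$, and let $j$
be the first index where the words differ. If $j=0$, then $u_0>_\lex u'_0$ by
Lemma \ref{lem:head}(1). If $j\geq 1$, then $u'_j$ is a step for
$(L-[p_{j-1}],x-p_{j-1})$, so $u_j\prec u'_j$.
\end{proof}

\begin{proposition}[greediness is detected by pairs]\label{prop:pairs}
Let $y_1,\ldots,y_q$ be monomials with large classes
$\alpha_1,\ldots,\alpha_q$, where $q\geq 2$. Suppose that
$$
g_{\alpha_k}(y_k+y_l)=y_k\qquad\text{for all }k<l.
$$
Then $g_{\alpha_1}(y_1+\cdots+y_q)=y_1$.
\end{proposition}

\begin{proof}
Put $x=y_1+\cdots+y_q$ and $x'=y_1+y_2$. The hypothesis gives
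$h(y_k+y_l)\leq y_k$ for $k<l$. Applying Lemma \ref{lem:head}(3) with $k=1$ and
with $k=2$, we obtain
\begin{equation}\label{eqn:twoheads}
h(x)\leq y_1,\qquad h(x-y_1)\leq y_2 .
\end{equation}
(The second inequality is trivial when $q=2$.)

We show that the processes defining $g_{\alpha_1}(x)$ and
$g_{\alpha_1}(x')=y_1$ coincide. Since $h(x)\leq x'\leq x$, they start from the
same head. Suppose that they agree up to $p=p_{j-1}$, and that
$[p]\neq\alpha_1$. Then $p\leq y_1$, because the process for $x'$ ends at
$y_1$. Let $u$ be the next step in the process for $x$. By \eqref{eqn:inhead},
Lemma \ref{lem:head}(2) and \eqref{eqn:twoheads},
$$
u\leq h\bigl((y_1-p)+(x-y_1)\bigr)\leq(y_1-p)+h(x-y_1)\leq x'-p .
$$
So $u$ is a step for $(\alpha_1-[p],x'-p)$. It is the best one, since
$x'-p\leq x-p$. Thus the two processes agree at every stage, and they stop
together.
\end{proof}

\subsection{Proof of Theorem \ref{main-II}}

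The classes $L_1,\ldots,L_m$ are large by Lemma \ref{lem:large}. The ring
$R(L_1,\ldots,L_m)$ has a basis indexed by the pairs $(d,x)$ with $d\in\bN^m$
and $[x]=\sum_ad_aL_a$. Write $t_{a,y}$ for the variables of $S$. The map
$\phi$ sends each monomial of $S$ to one of these basis elements. We call the
set of monomials sent to $(d,x)$ the \emph{fiber} over $(d,x)$.

Repeated use of Theorem \ref{main-I} shows that no fiber is empty, so $\phi$ is
surjective. Let $I=\ker\phi$. For any term order, each fiber contains exactly
one monomial outside $\init(I)$, namely its least element.

Order the variables by declaring $t_{a,y}<t_{b,z}$ if $a<b$, or if $a=b$ and
$y$ precedes $z$ in the sense of Section \ref{sec:order}. Give $S$ the graded
reverse lexicographic order. Let $J$ be the ideal generated by those monomials
of degree two which are not least in their fibers. Each of them is the leading
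term of a quadratic binomial in $I$, so $J\subset\init(I)$. To prove equality,
it suffices to show that each fiber contains at most one monomial outside $J$.

This is clear in degrees $0$ and $1$. Let
$$
t_{a_1,y_1}\cdots t_{a_q,y_q},\qquad
t_{a_1,y_1}\leq\cdots\leq t_{a_q,y_q},\qquad q\geq 2,
$$
be a monomial outside $J$ in the fiber over $(d,x)$. The sequence
$a_1\leq\cdots\leq a_q$ is determined by $d$. Put $\alpha_k=L_{a_k}$.

Let $k<l$, and let $g=g_{\alpha_k}(y_k+y_l)$. If $g\neq y_k$, then
$t_{a_k,g}<t_{a_k,y_k}$ by Lemma \ref{lem:first}. The monomial
$t_{a_k,g}\,t_{a_l,\,y_k+y_l-g}$ is then smaller than
$t_{a_k,y_k}t_{a_l,y_l}$ and lies in the same fiber. This would put
$t_{a_k,y_k}t_{a_l,y_l}$ in $J$. Hence $g=y_k$ for all $k<l$.

Proposition \ref{prop:pairs}, applied to $y_k,\ldots,y_q$, now gives
$$
y_k=g_{\alpha_k}(x-y_1-\cdots-y_{k-1}),\qquad 1\leq k<q .
$$
These equations determine $y_1,\ldots,y_{q-1}$ successively from $(d,x)$, and
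$y_q$ is what remains of $x$. Therefore $J=\init(I)$, and the quadratic
binomials of $I$ form a Gr\"obner basis. \qed

\begin{remark}\label{rem:squares}
The ideal $J$ is not squarefree. Take a monomial $y$ of class $L_1$ whose first
exponent is $1$; for example, the lattice point next to the first facet on an
edge leaving that facet. The first exponent of $h(2y)$ is $2$, so
$g_{L_1}(2y)\neq y$ and $t_{1,y}^2\in J$.
\end{remark}

\begin{appendix}

\section{Dirichlet's Theorem and Proof of Proposition \ref{prop:small}}
\label{sec:appsmall}

\subsection{Simultaneous approximation}

We use Dirichlet's theorem in the following form. Given real numbers
$\xi_1,\ldots,\xi_k$ and an integer $Q\geq 1$, there are integers $q$ and
$w_1,\ldots,w_k$ with
$$
1\leq q\leq Q^k,\qquad |q\xi_j-w_j|<1/Q\quad(j=1,\ldots,k).
$$
In \cite{FT} it is used to preserve inequalities with bounded coefficients.
Here the negative coefficients are unbounded. We apply it only to the largest
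coordinates of a solution, on which a very negative coefficient makes an
inequality hold automatically.

\subsection{Proof of Proposition \ref{prop:small}}

For $1\leq k\leq\rho+1$, put
$$
Q_k=(2\rho)^{(2\rho+2)^k},\qquad R_k=\frac{Q_k}{4\rho^2}.
$$
Then $Q_{\rho+1}=K$, the $R_k$ increase, $R_1\geq 4$, and
\begin{equation}\label{eqn:R}
R_{k+1}=Q_k^{2\rho+1}R_k\geq 2Q_k^{2\rho+1}.
\end{equation}

Let $u$ be a nonzero solution with $|u|$ minimal. Number the coordinates so
that $u_1\geq\cdots\geq u_\rho$, and put $s=u_1$ and $u_{\rho+1}=0$. If
$s<R_{\rho+1}$, then $|u|\leq\rho s\leq K$ and we are done. We assume that
$s\geq R_{\rho+1}$, and construct a smaller nonzero solution.

\smallskip
\noindent{\em Step 1.}
Let $k\leq\rho$ be the largest index with $u_k\geq s/R_k$. Write $Q=Q_k$,
$R=R_k$ and $H=2\rho R$, so that $\rho H=Q/2$. Then
\begin{equation}\label{eqn:gap}
u_j\geq\frac sR\quad(j\leq k),\qquad u_j<\frac{s}{R_{k+1}}\quad(j>k).
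\end{equation}
Dirichlet's theorem gives integers $1\leq q\leq Q^\rho$ and $w_1,\ldots,w_k$
with
\begin{equation}\label{eqn:dirichlet}
\Bigl|\frac{q u_j}{s}-w_j\Bigr|<\frac1Q\qquad(j\leq k).
\end{equation}
In particular $w_1=q$ and $0\leq w_j\leq q$. Put $w_j=0$ for $j>k$, and let
$u'=u-w$. By \eqref{eqn:R},
\begin{equation}\label{eqn:s}
s\geq R_{k+1}\geq 2Qq^2 .
\end{equation}
For $j\leq k$ this gives $w_j\leq q\leq s/(2R)$, and so $u'_j\geq s/(2R)$. Thus
$u'\in\bN^\rho$ is nonzero, and $|u'|<|u|$.

\smallskip
\noindent{\em Step 2.}
We check that $u'$ satisfies each inequality $a\cdot u\leq b$ of the system.

\smallskip
\noindent Case 1. $a\cdot w\geq 0$. Then $a\cdot u'\leq a\cdot u\leq b$.

\smallskip
\noindent Case 2. $a_j\leq-H$ for some $j\leq k$. The other entries of $a$ are
at most $1$, and the entries of $u'$ lie between $0$ and $s$. Hence
$$
a\cdot u'\leq\rho s-H\cdot\frac{s}{2R}=0\leq b .
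$$

\smallskip
\noindent Case 3. $a\cdot w\leq-1$, and $|a_j|\leq H$ for all $j\leq k$. By
\eqref{eqn:dirichlet},
$$
\sum_{j\leq k}a_ju_j\leq\frac sq\Bigl(a\cdot w+\frac{\rho H}{Q}\Bigr)
\leq-\frac{s}{2q}.
$$
By \eqref{eqn:gap}, \eqref{eqn:s} and $Q\geq 2\rho$,
$$
\sum_{j>k}a_ju_j\leq\frac{\rho s}{R_{k+1}}\leq\frac{s}{4q},
\qquad
-a\cdot w\leq\rho Hq=\frac{Qq}{2}\leq\frac{s}{4q}.
$$
Adding the three estimates gives $a\cdot u'\leq 0\leq b$.

\smallskip
Since $a\cdot w$ is an integer and all $a_j\leq 1\leq H$, these cases are
exhaustive. So $u'$ is a solution, contradicting the minimality of $|u|$. \qed

\section{Relation to Other Work}\label{sec:appothers}

\subsection{Ewald--Wessels, Gubeladze, Haase--Hofmann}

The results of \cite{EW,BGT,Gu,HHo} apply to singular toric varieties, and in
that generality the dependence on the dimension is unavoidable, even when
$\rho=1$. For instance, in the lattice $2\bZ^{2l}+\bZ(1,\ldots,1)$ let $\Delta$
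be the simplex with vertices $2e_1,\ldots,2e_{2l}$. For $1\leq k<l$, all lattice
points of $k\Delta$ have even coordinates, while high multiples of $k\Delta$
contain lattice points with odd coordinates. So $k\Delta$ is not normal.
Smoothness enters our proof through \eqref{eqn:one} and Lemmas
\ref{lem:large} and \ref{lem:few}.

For pairs of $n$-dimensional polytopes, Haase and Hofmann prove the equality in
Corollary \ref{cor:polytope} when each edge of $\Delta$ is at least $n$ times as
long as the corresponding face of $\Delta'$. That hypothesis depends on
$\Delta'$. In Corollary \ref{cor:polytope}, one polytope $\Delta$ serves for all
$\Delta'$ at once.

\subsection{Eisenbud--Reeves--Totaro}

For a fixed pair $(X,A)$, the existence of a quadratic Gr\"obner basis for high
powers of $A$ follows from \cite{ERT}. After a generic change of coordinates
the threshold is bounded in terms of the Castelnuovo--Mumford regularity, which
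grows with the dimension already for products of two projective spaces. In
monomial coordinates it depends on the ideal. The threshold in Corollary
\ref{cor:power} holds in monomial coordinates, and is the same for all pairs
$(X,A)$ with a given Picard number.

\end{appendix}

\end{document}
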